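\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}.}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}

\title{Exact Quantization of Charged Strings in Non-Constant Electromagnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The charged open string is quantized, in the conformal gauge and to all orders in $\alpha'$, in fields whose longitudinal electric and transverse magnetic components are arbitrary functions of light-cone time. The fields at the two ends are independent. The nonlinear boundary constraints are solved, and the string coordinates are constructed as operators. One finite counterterm, given in closed form, makes them local. At each end we find $[X,X]=-iF(X)/(1-F(X)^2)$, with an operator on the right-hand side. The Virasoro anomaly is calculated exactly, and it vanishes if and only if the Born-Infeld equation holds.
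\end{abstract}

\newpage

\section{Introduction}

An open string in a constant electromagnetic field is a free system, and it was solved long ago [1]. Interest in it returned when its ends were found to be noncommutative [2]. This was confirmed for the neutral string by treating the boundary conditions as Dirac constraints [3]. Kokado, Konisi and Saito [4] carried out the Dirac quantization of the charged string, and obtained its commutators and its Virasoro algebra. The commutators follow also from the symplectic form, a method which covers different constant fields at the two ends [5]. Constant fields are still being studied along these lines [6].

Much less is known for fields which are not constant. The noncommutativity has been calculated in derivative expansions [7] and, for a time-dependent $B$ field, to first order in the light-cone gauge [8]. The closest exact results are those of Bachas [9] for a plane wave, and of Durin and Pioline [10] for a quadrupolar wave superposed on a constant magnetic field. Both use the light-cone gauge, in which the boundary conditions become linear. Their magnetic field does not vary, and they have no longitudinal electric field, which is incompatible with that gauge in its usual form [11].

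In this paper we remove these restrictions. The longitudinal electric field, the magnetic field and the quadrupolar wave are all arbitrary functions of light-cone time. They are chosen independently at each end and need not commute with each other. We keep all $d$ coordinates, so that the constraints are nonlinear. Our results are the operator solution (\ref{Xhat}), (\ref{veq}), the commutators (\ref{cbulk})--(\ref{ccomp}) and the Virasoro identity (\ref{flux}). They involve no expansion in $\alpha'$, in the field or in its derivatives. To our knowledge the string has not been quantized exactly in such fields before. For the Dirac field in an electric field of this type see Ref.[12].

We use several known ideas. The power counting which stops the loop expansion is familiar from plane waves [13]. We work with in-fields, the Peierls form of the bracket and the Wick algebra of functionals [14]. Free modes were used for closed strings in a pp-wave in Ref.[15]. The Born-Infeld equation is known as the one-loop condition for conformal invariance [1].

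In Secs.~II--IV we solve the constraints and calculate the Dirac brackets. The operators are constructed in Sec.~V and their commutators in Sec.~VI. Sec.~VII treats the Virasoro algebra, Sec.~VIII special fields, and Sec.~IX gives the conclusions. Two technical steps are proved in the Appendices.

\section{Lagrangian}

We set $2\pi\alpha'=\hbar=1$ and write $X=(U,V,x^i)$, with $X\cdot X=-2UV+x^2$ and $i=1,\dots,d-2$. A dot means $\partial_\tau$ and a prime means $d/dU$. Matrices carry one upper and one lower index, and $T$ is the transpose with respect to the metric $\eta$.

Let $Y_l(\tau)=X(\tau,l)$, $l=0,\pi$, be the ends of the string. The Lagrangian is
\begin{equation}
 L=\frac12\int_0^\pi d\sigma\,\{\dot X^2-(\partial_\sigma X)^2\}+\sum_l A^{(l)}_\mu(Y_l)\dot Y_l^\mu ,
\end{equation}
where the charges are absorbed into $A^{(l)}$. At each end we take, dropping the label $l$,
\begin{equation}\label{A}
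 A=\Bigl\{E(U)V+\frac12x\cdot M(U)x+J(U)\cdot x\Bigr\}dU+\frac12x\cdot B(U)dx .
\end{equation}
The profiles $E$, $J$, $M=M^T$ and $B=-B^T$ are real smooth functions. The electric field is subcritical, $\sup|E|<1$. The field strength is
\begin{equation}
 F_{VU}=E,\qquad F_{ij}=B_{ij},\qquad F_{iU}=k_i\equiv(Kx+J)_i,\qquad K\equiv M+\tfrac12B'.
\end{equation}
The field $X$ obeys the free wave equation. Let $\partial_\perp$ be the outward derivative, that is, $-\partial_\sigma$ at $\sigma=0$ and $\partial_\sigma$ at $\sigma=\pi$. The boundary condition is $\partial_\perp X=F(Y)\dot Y$, or
\begin{equation}\label{bc}
 \partial_\perp U=-E\dot U,\qquad
 \partial_\perp x=B\dot x+k\dot U,\qquad
 \partial_\perp V=E\dot V+k\cdot\dot x .
\end{equation}
We assume that the profiles vanish for $U$ below some value $U_0$. The role of this assumption is discussed at the end of the next section.

\section{Constraints}

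Eqs.(\ref{bc}) are the primary constraints, and their $\tau$-derivatives of all orders are the secondary ones. Together they say that the Cauchy data belong to a smooth solution. To solve them we define the incoming and outgoing waves at each end,
\begin{equation}
 a=\dot X-\partial_\perp X,\qquad b=\dot X+\partial_\perp X .
\end{equation}
The wave equation and the constraints become
\begin{gather}
 a_0(\tau)=b_\pi(\tau-\pi),\qquad a_\pi(\tau)=b_0(\tau-\pi),\label{delay}\\
 \{1-F(Y)\}\dot Y=a,\qquad b=2\dot Y-a .\label{refl}
\end{gather}
Eq.(\ref{refl}) is triangular. Let $W(U,U_1)$ solve $\partial_UW=(1-B)^{-1}KW$ with $W(U_1,U_1)=1$. This matrix depends only on the background. Then we have, in turn,
\begin{align}
 \int_{U(\tau_0)}^{U(\tau)}(1+E)\,dU&=\int_{\tau_0}^\tau a^U d\tau_1,\nonumber\\
 x(\tau)&=W(U(\tau),U(\tau_0))\,x(\tau_0)\nonumber\\
 &\quad+\int_{\tau_0}^\tau W(U(\tau),U(\tau_1))(1-B)^{-1}(a^x+J\dot U)\,d\tau_1,\label{sol}\\
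 V(\tau)&=V(\tau_0)+\int_{\tau_0}^\tau\frac{a^V+k\cdot\dot x}{1-E}\,d\tau_1 .\nonumber
\end{align}
Each use of (\ref{delay}) and (\ref{sol}) advances the solution by $\pi$, and no singularity can occur.

Now take any smooth free string
\begin{equation}\label{Z}
 Z=q+\frac{\alpha_0\tau}{\sqrt\pi}+\frac{i}{\sqrt\pi}\sum_{n\ne0}\frac{\alpha_n}{n}e^{-in\tau}\cos n\sigma,\qquad \alpha_0^U>0 .
\end{equation}
At early times it lies in $U<U_0$. Hence there is a unique smooth solution $X[Z]$ which equals $Z$ at early times, and it exists for all $\tau$. We use the in-field $Z$ as the coordinate on the constraint surface.

Let us give $U$, $x$, $J$ and $V$ the \emph{weights} $0$, $1$, $1$ and $2$. Eqs.(\ref{bc}) are homogeneous in weight. Therefore $U$ depends only on $Z^U$, and $x$ is linear in $(Z^i,J)$. Similarly, $V$ is a sum of a term linear in $Z^V$ and a term quadratic in $(Z^i,J)$. The coefficients are nonlinear functionals of $Z^U$.

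The assumption about $U_0$ is no restriction for the future of a string with $\dot U>|\partial_\sigma U|$. Given arbitrary profiles and such Cauchy data, cut off the profiles of each end in a short interval below the value of $U$ at that end. Both ends have $\dot U>0$ at all times, so the future is unchanged. Going backwards we have $\dot U=b^U/(1-E)\ge b^U/2$, so both ends soon leave the field for good. The solution is then of the form $X[Z]$.

\section{Dirac brackets}

The Dirac bracket is the inverse of the symplectic form restricted to the constraint surface. A tangent vector $y=\delta X$ obeys the wave equation and
\begin{equation}\label{lin}
 \partial_\perp y=F\dot y+Cy,\qquad C^\mu{}_\rho=\partial_\rho F^\mu{}_\nu\dot Y^\nu .
\end{equation}
The symplectic form is
\begin{equation}
 \Omega(y_1,y_2)=\int_0^\pi d\sigma\,(\dot y_1\cdot y_2-y_1\cdot\dot y_2)+\sum_l y_1\cdot F_l\,y_2 .
\end{equation}
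It is conserved, owing to (\ref{lin}) and the Bianchi identity $C-C^T=\dot F$. Evaluating it at early times, we see that the modes of $Z$ have the brackets of the free string.

Let $G_R$ and $G_A=G_R^T$ be the retarded and advanced Green functions of $\partial_\tau^2-\partial_\sigma^2$ with the condition (\ref{lin}). For a test function $f$ we have $\frac{d}{d\tau}\Omega(G_Af,y)=\int d\sigma\,f\cdot y$. It follows that $\int d\tau d\sigma\,f\cdot y=\Omega(y,(G_A-G_R)f)$, that is,
\begin{equation}\label{DB}
 (X,X)_{DB}=G_A-G_R\equiv\Delta .
\end{equation}

\medskip\noindent
1. The interior

We call two closed regions \emph{unlinked} if no boundary point lies both in the causal future of one and in the causal past of the other. Spacelike separated regions are unlinked, and so are two small neighbourhoods of an interior point. No reflected wave connects unlinked regions. Between them
\begin{equation}\label{Gfree}
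 G_R=\tfrac12\,\theta(\tau-\tau_1-|\sigma-\sigma_1|).
\end{equation}

\medskip\noindent
2. The ends

Add a source $j$ to the right-hand side of (\ref{lin}). The linearized form of (\ref{refl}) is then $Dy=\delta a+j$, with $D=(1-F)\partial_\tau-C$. The retarded inverse of $D$ is
\begin{equation}\label{Gamma}
 D^{-1}=\theta(\tau-\tau_1)\Gamma(\tau,\tau_1),\qquad D\Gamma=0,\qquad \Gamma(\tau,\tau)=(1-F)^{-1}.
\end{equation}
Let $\mathcal I$ exchange the ends and delay by $\pi$, and put $\mathcal R=2\partial_\tau D^{-1}-1$. Iteration of (\ref{delay}) gives, between boundary points,
\begin{equation}\label{GR}
 G_R=D^{-1}+D^{-1}\sum_{p\ge0}(\mathcal{IR})^p\,\mathcal I\,(1+\mathcal R).
\end{equation}
Only finitely many terms contribute in a finite time. At one end and for $|\tau-\tau_1|<2\pi$ only the first does. Hence
\begin{equation}\label{DBend}
 (Y(\tau),Y(\tau_1))_{DB}\to\mp\{1\mp F(Y)\}^{-1}\qquad(\tau-\tau_1\to\pm0).
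\end{equation}

\section{Mode expansions}

We quantize the in-field by
\begin{equation}
 [\alpha_m^\mu,\alpha_n^\nu]=m\eta^{\mu\nu}\delta_{m+n,0},\qquad [q^\mu,\alpha_0^\nu]=i\eta^{\mu\nu}/\sqrt\pi .
\end{equation}
A functional of $Z$ stands for the operator with normal-ordered oscillators and Weyl-ordered zero modes. Products are given by Wick's theorem with the free two-point function $w_0$. Half the anticommutator is denoted by $\circ$.

A contraction pairs $Z^U$ with $Z^V$, or $Z^i$ with $Z^i$, so it lowers the total weight by two. The Wick series of functionals of finite weight therefore \emph{terminates}. We show in Appendix A that its mode sums converge, and that the smeared fields below generate an associative algebra.

We define the string coordinates by
\begin{equation}\label{Xhat}
 \hat U=U[Z],\qquad \hat x=x[Z],\qquad \hat V=V[Z]+v[Z^U],
\end{equation}
where $v$ will be given shortly. No contraction is possible in the first two of Eqs.(\ref{bc}), so they hold as operator equations. The third contains one contraction.

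\medskip\noindent
1. The contraction at short distance

We need only the $UV$, $VU$ and $ij$ components of the single contraction of $X$ with $X$. We denote them by $w$. They have weight zero and can be evaluated at $Z^V=Z^i=J=0$. There (\ref{lin}) becomes
\begin{equation}\label{lin0}
 \partial_\perp y=\cF\dot y+\dot U\cK y,\qquad \cF=\diag(-E,E,B),\quad \cK=\diag(-E',0,K),
\end{equation}
in the order $(U,V,x)$. Thus $w=\langle yy\rangle$ is the two-point function of this linear system in the in-vacuum. We write $w=w_S+\frac i2\Delta$, with $w_S$ real and symmetric. Let us define
\begin{gather}
 \cM=\tfrac12(\cK+\cK^T)=\diag(-\tfrac12E',-\tfrac12E',M),\qquad \cK-\cK^T=\cF',\nonumber\\
 H=(1-\cF^2)^{-1},\qquad\Theta=\cF H,\qquad S=(1-\cF)^{-1}=H+\Theta .
\end{gather}
Here $\cM$ and $H$ are symmetric, and $\Theta$ is antisymmetric. Two functions of $U$ will appear:
\begin{align}
 \beta&=\tr(H\cM)=\tr\frac{M}{1-B^2}-\frac{E'}{1-E^2},\label{beta}\\
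 \lambda&=\tr(\cM\Theta\cF'H)=\tr\Bigl(M\frac{B}{1-B^2}B'\frac1{1-B^2}\Bigr)-\frac{EE'^2}{(1-E^2)^2}.\label{lambda}
\end{align}
Since $H'=\Theta\cF'H+H\cF'\Theta$, they satisfy
\begin{equation}\label{betap}
 \tr(H\cM')=\beta'-2\lambda .
\end{equation}

At one end and for small $t=\tau-\tau_1$ we have (see Appendix A)
\begin{equation}\label{had}
 w_S(\tau,\tau_1)=-\frac1\pi h(\tau,\tau_1)\log|t|+\text{smooth},
\end{equation}
where $h$ is smooth and, at $t=0$,
\begin{equation}\label{h}
 h=H,\qquad \partial_\tau h=(\partial_{\tau_1}h)^T=\dot U(H\cK\Theta+\Theta\cK H).
\end{equation}
The contraction in the third of Eqs.(\ref{bc}) is that of $E'\dot y^Vy^U+\dot y^iK_{ij}y^j=\dot y\cdot\cK y$. Its logarithmic divergence is proportional to
$\tr(\cK^TH\cK\,\Theta)+\tr(\cK^T\Theta\cK\,H)$. Each term is the trace of a symmetric times an antisymmetric matrix, and vanishes. Hence
\begin{equation}\label{r}
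 \tr\{\cK^T(\tau)\,\partial_\tau w_S(\tau,\tau_1)\}=-\frac{\beta(U(\tau))}{\pi t}+r(\tau)+O(t\log|t|).
\end{equation}
This defines a finite real functional $r$ of $Z^U$.

\medskip\noindent
2. The quantum constraint

We take $v$ to be the solution of the wave equation which vanishes at early times and obeys, at each end,
\begin{equation}\label{veq}
 \partial_\perp v=E\dot v+r-\frac{\lambda}{\pi}\dot U .
\end{equation}
It is given by quadratures, as in the last line of (\ref{sol}).

Although $r$ depends on the whole past of the string, the operator equation implied by (\ref{veq}) is local. Let $m_\epsilon(t)=m(t/\epsilon)/\epsilon$, where $m$ is an even test function of unit integral. Averaging with $m_\epsilon$ removes the pole in (\ref{r}). Moving $\cK$ from $\tau$ to $\tau_1$ adds $\pi^{-1}\dot U\tr(H\cM')$. Using (\ref{betap}), we obtain
\begin{equation}\label{qbc}
 \partial_\perp\hat V=\lim_{\epsilon\to0}\int dt\,m_\epsilon(t)\,F^V{}_\nu(\hat Y(\tau-t))\circ\partial_\tau\hat Y^\nu(\tau)+\frac{\lambda-\beta'}{\pi}\,\dot U .
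\end{equation}
This is the classical constraint with split points and one finite counterterm. The reason for this counterterm appears in the next section.

\section{Commutators}

\noindent
1. Components other than $[V,V]$

The total weight is at most three, so only one contraction is possible. Also $v$ has no contraction with $U$ or $x$. Hence, at any two points,
\begin{equation}\label{exact}
 [\hat X^\mu,\hat X^\nu]=i(X^\mu,X^\nu)_{DB},\qquad(\mu,\nu)\ne(V,V).
\end{equation}
The right-hand side has weight at most one, and is free of ordering ambiguities.

\medskip\noindent
2. $[V,V]$

Let $\hat V(f)=\int d\tau d\sigma f\hat V$, and let $f$ and $g$ have unlinked supports. The bracket $(V(f),V(g))_{DB}$ vanishes by (\ref{Gfree}). We must show that the quantum corrections vanish as well.

Let $\phi$ be the advanced solution of
\begin{equation}\label{phi}
 (\partial_\tau^2-\partial_\sigma^2)\phi=-f,\qquad\partial_\perp\phi=-\partial_\tau(E\phi),
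\end{equation}
and let $\psi$ be the same for $g$. From here on, $\int$ means the $\tau$-integral summed over both ends, and $\Tr$ is the trace of operators acting on boundary functions. Since $G_A=G_R^T$, a boundary source $j^V$ changes $V(f)$ by $-\int\phi j^V$. Therefore
\begin{equation}\label{vf}
 v(f)=-\int\phi\,\Bigl(r-\frac\lambda\pi\dot U\Bigr).
\end{equation}
For the same reason, the term of second order in $y$ in $V(f)$ with weight-zero coefficient is
\begin{equation}
 -\int\phi\,\dot y\cdot\cK y=-\frac12\int y\cdot Q_\phi y,\qquad
 Q_\phi=P_\phi+P_\phi^T,\quad P_\phi y=-\partial_\tau(\phi\cK y).
\end{equation}
We regard $m_\epsilon$ as a convolution operator and put $Q^\epsilon_\phi=P_\phi m_\epsilon+m_\epsilon P_\phi^T$. Then
\begin{equation}\label{rtrace}
 \int\phi\,r=\lim_{\epsilon\to0}\tfrac12\Tr(Q_\phi^\epsilon w_S).
\end{equation}

The functional $v(f)$ depends only on the boundary values of $U$ in the causal past of the support of $f$. There $(U,V(g))_{DB}=\psi$, because the supports are unlinked. Let $\delta_\psi$ be the variation under $\delta U=\psi$. Wick's theorem gives
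\begin{equation}\label{VV}
 [\hat V(f),\hat V(g)]=\Pi(\phi,\psi)+i\delta_\psi v(f)-i\delta_\phi v(g),
\end{equation}
where the double contraction is
\begin{align}
 \Pi(\phi,\psi)&=\tfrac12\Tr\{Q_\phi(wQ_\psi w^T-w^TQ_\psi w)\}\nonumber\\
 &=i\lim_{\epsilon\to0}\Tr(Q_\phi^\epsilon\Delta Q_\psi w_S).\label{Pi}
\end{align}
We may replace $Q_\phi$ by $Q_\phi^\epsilon$ here, since $wQ_\psi w^T$ has a smooth kernel (Appendix A).

The variation of (\ref{vf}) has four parts. First, $\delta_\psi\phi$ is the advanced solution with the boundary source $-\partial_\tau(E'\phi\psi)$. Second, $\delta_\psi Q^\epsilon_\phi$ is obtained by replacing $\phi\cK$ with $\phi\psi\cK'$. These two parts are symmetric in $\phi$ and $\psi$, and drop out of (\ref{VV}). Third, $\delta_\psi(\lambda\dot U)=\partial_\tau(\lambda\psi)$. Fourth, the right-hand side of (\ref{lin0}) changes by $\psi\cF'\dot y+\partial_\tau(\psi\cK)\,y=-Q_\psi y$, so that
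\begin{equation}
 \delta_\psi w_S=-G_RQ_\psi w_S-w_SQ_\psi G_A .
\end{equation}
By (\ref{rtrace}), this last part contributes to (\ref{VV}) the limit of
\[
 i\Tr(Q^\epsilon_\phi G_RQ_\psi w_S)-i\Tr(Q^\epsilon_\psi G_RQ_\phi w_S).
\]
The first trace cancels the $G_R$ term of (\ref{Pi}). Transposing the remaining $G_A$ term, we get
\begin{gather}
 [\hat V(f),\hat V(g)]=-i\Lambda+\frac i\pi\int\lambda\,(\phi\dot\psi-\psi\dot\phi),\label{VV2}\\
 \Lambda=\lim_{\epsilon\to0}\{\Tr(Q^\epsilon_\psi G_RQ_\phi w_S)-\Tr(Q_\psi G_RQ^\epsilon_\phi w_S)\}.\label{Lam}
\end{gather}
The two traces differ only in the position of the regulator, but their difference does not tend to zero. In Appendix B we find
\begin{equation}\label{Lamval}
 \Lambda=\frac1\pi\int\lambda\,(\phi\dot\psi-\psi\dot\phi).
\end{equation}
Thus $[\hat V(f),\hat V(g)]=0$. Without the $\lambda$ term in (\ref{veq}) the commutator would be $-i\Lambda$, even at spacelike separation.

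\medskip\noindent
3. Summary

Between unlinked regions all components obey the free relation
\begin{equation}\label{cbulk}
 [\hat X^\mu(\tau,\sigma),\hat X^\nu(\tau_1,\sigma_1)]=-\frac i2\eta^{\mu\nu}\operatorname{sgn}(\tau-\tau_1)\,\theta(|\tau-\tau_1|-|\sigma-\sigma_1|).
\end{equation}
In particular, the equal-time commutators of $\hat X$ and $\partial_\tau\hat X$ are canonical for $0<\sigma,\sigma_1<\pi$.

At an end the commutator jumps at equal times, as it does for a constant field. Following the convention of Ref.[4] we take the mean value. Precisely, we average $[\hat Y^\mu(\tau+t),\hat Y^\nu(\tau-t)]$ over the two signs of $t$ and let $t\to0$. The $VV$ component then vanishes identically. The others follow from (\ref{exact}) and (\ref{DBend}). The result is
\begin{equation}\label{cend}
 [\hat Y^\mu,\hat Y^\nu]=-i\left(\frac{F(\hat Y)}{1-F(\hat Y)^2}\right)^{\mu\nu}.
\end{equation}
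In components, with the profiles evaluated at $\hat U$,
\begin{align}
 [\hat U,\hat V]&=-\frac{iE}{1-E^2},& [\hat x^i,\hat x^j]&=-i\Bigl(\frac{B}{1-B^2}\Bigr)^{ij},\nonumber\\
 [\hat U,\hat x^i]&=0,& [\hat x^i,\hat V]&=\frac{i}{1-E^2}\Bigl\{\frac{1-EB}{1-B^2}(K\hat x+J)\Bigr\}^i .\label{ccomp}
\end{align}
These are mean values of the commutator functions. The operators themselves are the fields smeared in $\tau$, and it is to these that the Jacobi identity applies.

\section{Virasoro algebra}

For a left- or right-moving wave $a$ of the field $\hat X$ we define, with the Lorentz indices contracted,
\begin{equation}\label{T}
 \mathcal T[a](\tau)=\frac14\lim_{t\to0}\Bigl\{a(\tau)\circ a(\tau-t)+\frac{d}{4\pi\sin^2(t/2)}\Bigr\}.
\end{equation}
The subtraction is independent of the background. For the free string it gives normal ordering. The Virasoro operators at time $\tau$ are
\begin{equation}
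 L_n(\tau)=\sum_\pm\int_0^\pi d\sigma\,e^{in(\tau\pm\sigma)}\,\mathcal T[(\partial_\tau\pm\partial_\sigma)\hat X].
\end{equation}

Let us calculate the change of $\mathcal T$ in one reflection. We have
\begin{equation}\label{diff}
 \mathcal T[b]-\mathcal T[a]=\frac12\lim_{\tau_1\to\tau}\{\partial_\tau\hat Y(\tau)\circ\partial_\perp\hat X(\tau_1)+(\tau\leftrightarrow\tau_1)\}.
\end{equation}
The product has weight two, so it contains at most one contraction. In the term without contraction $F$ drops out by antisymmetry, and (\ref{veq}) leaves
\begin{equation}\label{t0}
 -\dot Ur+\frac\lambda\pi\dot U^2 .
\end{equation}
The contraction has two parts, one from each term of (\ref{lin0}). By (\ref{r}) and (\ref{betap}), the $\cK$ part is
\begin{align}
 &\tfrac12\lim\bigl[\tr\{(\dot U\cK^T)(\tau_1)\,\partial_\tau w_S(\tau,\tau_1)\}+(\tau\leftrightarrow\tau_1)\bigr]\nonumber\\
 &\qquad=\dot Ur-\frac1{2\pi}\partial_\tau(\beta\dot U)+\frac1\pi\tr\{H\partial_\tau(\dot U\cM)\}\nonumber\\
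 &\qquad=\dot Ur+\frac1{2\pi}\partial_\tau(\beta\dot U)-\frac{2\lambda}{\pi}\dot U^2.\label{t1}
\end{align}
The $\cF$ part involves only the antisymmetric part of $h$, which is of order $t$. Using $\partial_\tau\partial_{\tau_1}(t\log|t|)=-1/t$ and (\ref{h}), we find
\begin{equation}\label{t2}
 \tfrac12\lim\tr[\{\cF(\tau)-\cF(\tau_1)\}\partial_\tau\partial_{\tau_1}w_S]
 =\frac{\dot U}{2\pi}\tr(\cF'\partial_\tau h)=\frac\lambda\pi\dot U^2 .
\end{equation}
In the sum of (\ref{t0})--(\ref{t2}) both $r$ and $\lambda$ cancel, and we obtain the operator identity
\begin{equation}\label{flux}
 \mathcal T[b]-\mathcal T[a]=\frac1{2\pi}\,\partial_\tau\{\beta(U)\dot U\}.
\end{equation}
By induction on the reflections, this also proves that the limit (\ref{T}) exists. Appendix B has not been used here, so the cancellation of $\lambda$ is an independent check of the counterterm. From (\ref{flux}) we have
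\begin{equation}\label{dL}
 \frac{dL_n}{d\tau}=\frac{e^{in\tau}}{2\pi}\,\partial_\tau\{\beta_0\dot U_0+(-1)^n\beta_\pi\dot U_\pi\},
\end{equation}
where the subscripts label the ends.

Suppose that $\beta=0$ at both ends, that is,
\begin{equation}\label{BI}
 \tr\frac{M}{1-B^2}=\frac{E'}{1-E^2}.
\end{equation}
Then $L_n$ keeps its early value $\frac12\sum_p:\!\alpha_p\cdot\alpha_{n-p}\!:$, and
\begin{equation}
 [L_m,L_n]=(m-n)L_{m+n}+\frac d{12}(m^3-m)\delta_{m+n,0}.
\end{equation}
The conditions $(L_n-\delta_{n,0})|\Psi\rangle=0$, $n\ge0$, are those of the free in-field. For $d=26$ their solutions have non-negative norm, by the no-ghost theorem for the free string [16].

Conversely, suppose that $\beta(U_*)\ne0$ at one end. Take $Z^U$ linear in $\tau$, with so large a slope that this end reaches $U_*$ within a time $\pi$ after the string enters the field. During this time $a^U$ is the free wave, which we can deform at will in a short interval. Thus we can arrange an instant at which $\beta\neq0$, $\dot U=0$ and $\ddot U\ne0$. There (\ref{flux}) does not vanish, so $L_0$ and $L_1$ cannot both be conserved. No other local counterterm can cure this. Indeed, a smooth function $c(U,\dot U,\ddot U,\dots)$ added to (\ref{veq}) changes (\ref{flux}) by $-c\dot U$, which vanishes at that instant.

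Eq.(\ref{BI}) is the Born-Infeld equation $\{(1-F^2)^{-1}\}^{\nu\rho}\partial_\nu F_{\rho\mu}=0$ of Ref.[1]. To see this, note that $\partial_VF=0$ and $F_{Vi}=0$, while the upper $UU$ and $Ui$ components of $(1-F^2)^{-1}$ vanish. The left-hand side is then $\beta$ for $\mu=U$, and zero otherwise. Hence the Born-Infeld equation is necessary and sufficient for the conservation of the Virasoro operators, at any $\alpha'$. It can be maintained in the cut-off of Sec.~III by adding a multiple of the unit matrix to $M$.

\section{Special fields}

\noindent
1. Constant fields

For even $d$ every constant $F$ has a real null eigenvector. Taking it along $\partial_V$, we get (\ref{A}) with constant $E$, $B$, $J$ and with $M=0$. Let the fields at the two ends be multiples of one such $F$ after they have been switched on. Write $F_0=\tanh\chi_0$ and $F_\pi=-\tanh\chi_\pi$. In this region $\beta=\lambda=0$, and (\ref{cend}) becomes
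\begin{equation}
 [\hat Y_0,\hat Y_0]=-i\cosh\chi_0\sinh\chi_0,\qquad[\hat Y_\pi,\hat Y_\pi]=i\cosh\chi_\pi\sinh\chi_\pi .
\end{equation}
Eqs.(\ref{delay}) and (\ref{refl}) give $a(\tau+2\pi)=e^{2\pi\gamma}a(\tau)$ with $\pi\gamma=\chi_0-\chi_\pi$. These are the commutators and the cyclotron frequency of Ref.[4].

\medskip\noindent
2. Waves and magnetic fields

For $E=0$ and constant $B$ we have the solvable fields of Refs.[9,10], and (\ref{BI}) is the harmonicity condition of Ref.[10]. For $E=M=0$ we have $\beta=\lambda=0$ for \emph{any} $B(U)$. Thus the strength and the planes of the magnetic field can be changed arbitrarily in time without an anomaly. The same is true of the noncommutativity $B/(1-B^2)$.

\medskip\noindent
3. Longitudinal electric fields

Any subcritical $E(U)$ satisfies (\ref{BI}) if it is accompanied by
\begin{equation}
 B=0,\qquad M_{ij}=\frac{E'\,\delta_{ij}}{(d-2)(1-E^2)} .
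\end{equation}
Here $\lambda=-EE'^2/(1-E^2)^2$, so the counterterm is present.

Its electric part can be checked in a third way. Put $B=M=J=0$ and consider the first reflection. Then $u=U+\int^U\! E\,dU$ is a free field, and classically $b^V=Ra^V$ with $R=(1+E)/(1-E)$. The contraction of $a^V(\tau)$ with $u(\tau_1)$ has the symmetric part $1/(\pi t)+O(t)$. Eq.(\ref{r}) therefore gives $r=E'^2\dot U/\{\pi(1-E)(1+E)^2\}$. Solving (\ref{veq}), we find
\begin{equation}
 \hat b^V=\;:\!Ra^V\!:+\;2\dot v=\;:\!Ra^V\!:+\frac1{2\pi R}\Bigl(\frac{dR}{du}\Bigr)^2\dot u .
\end{equation}
The last term is the known quantum correction to a change of coordinate in a $\beta\gamma$ system [17].

\section{Conclusions}

We have extended the constrained quantization of the charged string from constant fields to the fields (\ref{A}), which contain arbitrary functions of light-cone time. The Wick expansion terminates, and the operators (\ref{Xhat}) solve the nonlinear constraints exactly. They are canonical in the interior, while the ends obey the field-dependent relations (\ref{cend}). The Virasoro operators are conserved if and only if the Born-Infeld equation (\ref{BI}) holds at each end. The same finite counterterm is required by locality and by the Virasoro identity.

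Our treatment is limited to a single bosonic string which enters the field from $U=-\infty$. It does not describe the strings created in pairs by the electric field. Potentials of higher degree in $x$ are also not covered, since the weight argument fails for them.

\newpage
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

\noindent
1. Convergence of the products

Consider smooth functionals $O$ of $Z$ which are polynomial in $Z^V$ and $Z^i$. Let $O_{n_1\dots n_p}$ be the derivative with respect to $\alpha_{n_1},\dots,\alpha_{n_p}$, where $q$ is counted as a mode with $n=0$. Put $N=\sum n_j$. We require, for every $p$ and $\ell$,
\begin{equation}\label{est}
 |O_{n_1\dots n_p}|\le C_{p,\ell}\,\Bigl(1+\sum|n_j|\Bigr)^{c_p}(1+|N|)^{-\ell},
\end{equation}
uniformly on compact sets of $Z$, with $c_p$ independent of $\ell$.

A derivative of a term in the Wick series of $O$ and $\tilde O$ is a finite sum of series of the form
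\[
 \sum_{m_1,\dots,m_j>0}m_1\cdots m_j\;O_{n_1\dots m_1\dots m_j}\,\tilde O_{\tilde n_1\dots-m_1\dots-m_j}.
\]
Put $\Sigma=m_1+\dots+m_j$. Since the $m_i$ are all positive, we have $m_i\le|N|+|N+\Sigma|$. We also have
\[
 1+|N+\tilde N|\le(1+|N+\Sigma|)(1+|\tilde N-\Sigma|).
\]
Hence the series converges absolutely and again satisfies (\ref{est}). The Wick series is finite, so these functionals form an algebra. It is associative because the sums can be rearranged.

To verify (\ref{est}) for the fields, call a family of functions of $\tau$ \emph{regular} if it has the form $e^{-iN\tau}s(\tau)$ with the following bound. On compact intervals, every $\tau$-derivative of $s$ is at most a constant times one fixed power of $1+\sum|n_j|$. Regularity is preserved by products, by $\partial_\tau$ and by delays. If $s$ vanishes at early times it is also preserved by integration, since
\begin{equation}\label{int}
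 \int_{-\infty}^\tau e^{-iN\tau_1}s(\tau_1)\,d\tau_1=e^{-iN\tau}\int_0^\infty e^{iNt}s(\tau-t)\,dt .
\end{equation}
By Sec.~III, the mode derivatives of $X-Z$ are obtained from those of $Z$ by finitely many such operations. They are therefore regular. Smearing in $\tau$ and integrating by parts gives (\ref{est}).

\medskip\noindent
2. The two-point function

Let $y_m$ be the matrix solution of (\ref{lin0}) which equals $e^{-im\tau}\cos m\sigma$ at early times. Apart from a smooth zero-mode term,
\begin{equation}\label{wsum}
 w(\tau,\tau_1)=\sum_{m>0}\frac1{\pi m}\,y_m(\tau)\,\overline{y_m(\tau_1)}^{\,T}.
\end{equation}
At the ends $y_m=(\pm1)^me^{-im\tau}s_m(\tau)$. The incoming wave is of order $m$, and integration by parts in (\ref{int}) gives an asymptotic series starting at order $1/m$. By induction on the reflections, $s_m\sim\sum_{j\ge0}s^{(j)}m^{-j}$ with smooth coefficients, and this series may be differentiated.

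It follows that $\int\overline{y_m}^{\,T}Q_\psi\overline{y_{\tilde m}}$ decreases faster than any power of $m+\tilde m$. This proves that $wQ_\psi w^T$ is smooth.

Next, near $t=0$ the sum $\sum_m e^{-imt}m^{-1-j}$ is a constant times $t^j\log(t-i0)$, plus a smooth function. Therefore
\[
 w=-\frac1\pi h\log(t-i0)+\text{smooth},
\]
with a smooth $h$. We compare this with $w-w^T=i\Delta$, where $\Delta$ is given by (\ref{DB}) and (\ref{Gamma}). The absence of a logarithm in $\Delta$, and the value of its jump, give to all orders in $t$
\begin{equation}
 h(\tau,\tau_1)=h(\tau_1,\tau)^T=\tfrac12\{\Gamma(\tau,\tau_1)+\Gamma(\tau_1,\tau)^T\}.
\end{equation}
As functions of $\tau$, the two terms are annihilated by $D$ and by $-D^T=(1+\cF)\partial_\tau+\dot U\cK$, respectively. At $t=0$ we thus have $h=\frac12(S+S^T)$ and $\partial_\tau h=\frac12\dot U(S\cK S-S^T\cK S^T)$. This proves (\ref{had}) and (\ref{h}).

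Finally, write the $\tau$-derivative of (\ref{wsum}) as $\sum_me^{-imt}(c_0+c_1/m+R_m/m^2)$. The first two sums are elementary. So $r$ is an explicit expression in $c_0$ and $c_1$, plus the zero-mode term and an absolutely convergent series in $R_m$. The functions $c_0$, $c_1$ and $R_m$ are built from $U$ by finitely many of the operations above, and the bound on the integral in (\ref{int}) does not depend on the frequency. Their mode derivatives are therefore regular, uniformly in $m$. Hence the smeared $r$ and $v$ satisfy (\ref{est}), and the limit (\ref{rtrace}) commutes with variations of $U$.

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B}

Here we prove (\ref{Lamval}). The profiles vanish at early times, so $\phi$ and $\psi$ may be taken to have compact support on the boundary. Both sides are bilinear. By a partition of unity we may assume that each support is a short interval.

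Suppose first that the two intervals are disjoint. If $G_R$ vanishes from the support of $\phi$ to that of $\psi$, both traces in (\ref{Lam}) vanish for small $\epsilon$. Otherwise $\psi$ is the later one, and $G_R=-\Delta$ between them. By (\ref{Pi}) the traces then tend to $i\Pi(\psi,\phi)$ and $-i\Pi(\phi,\psi)$. These are equal, since $\Pi$ is antisymmetric. So $\Lambda=0$, in agreement with (\ref{Lamval}).

It remains to treat two supports in one short interval of the same end. Moving $m_\epsilon$ through the factors, we have
\begin{equation}\label{three}
 \Lambda=\lim_{\epsilon\to0}\Tr\Bigl\{\Bigl(Q_\psi[m_\epsilon,G_R]Q_\phi+[m_\epsilon,P_\psi^T]G_RQ_\phi+Q_\psi G_R[m_\epsilon,P_\phi]\Bigr)w_S\Bigr\}.
\end{equation}
By (\ref{Gamma}) and (\ref{had}), the factors are classical pseudodifferential operators on this interval. With $\partial_\tau\to i\omega$, their principal symbols are
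\begin{gather*}
 G_R\to\frac{S}{i\omega},\qquad w_S\to\frac{H}{|\omega|},\\
 P_\psi\to-i\omega\psi\cK,\qquad P^T_\psi\to i\omega\psi\cK^T,\qquad Q_\psi\to-i\omega\psi\cF'.
\end{gather*}
The symbol of $m_\epsilon$ is $\tilde m(\epsilon\omega)$, with $\tilde m(0)=1$ and $\tilde m(\pm\infty)=0$.

By the composition formula [18], the commutator of $m_\epsilon$ with an operator of symbol $s$ has the leading symbol $-i\partial_\omega\{\tilde m(\epsilon\omega)\}\,\partial_\tau s$. The remainders depend continuously on $\tilde m(\epsilon\omega)-1$, which tends to zero as a symbol of order $1/2$. In (\ref{three}) they therefore tend to zero as symbols of order $-3/2$, and do not contribute to the trace. In each leading term the other factors combine into $\operatorname{sgn}\omega$, and
\[
 -i\int\frac{d\omega}{2\pi}\operatorname{sgn}\omega\;\partial_\omega\{\tilde m(\epsilon\omega)\}=\frac i\pi .
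\]
Thus we get
\begin{equation}\label{Lamint}
 \Lambda=\frac1\pi\int\tr\Bigl[\Bigl\{-\phi\psi\,\cF'\dot S\cF'+\phi\,\partial_\tau(\psi\cK^T)\,S\cF'-\psi\,\cF'S\,\partial_\tau(\phi\cK)\Bigr\}H\Bigr].
\end{equation}

We now substitute $S=H+\Theta$ and $\cK=\cM+\frac12\cF'$, and use the invariance of the trace under transposition. Put $\nu=\tr(\cF'H\cF'H)$. The coefficients of $\phi\dot\psi$ and of $-\psi\dot\phi$ are
\[
 \tr(\cK^TS\cF'H)=\lambda-\tfrac12\nu,\qquad\tr(\cF'S\cK H)=\lambda+\tfrac12\nu .
\]
In the coefficient of $\phi\psi$ the term with $\dot\Theta$ vanishes, and the terms with $\dot\cM$ cancel. What is left is
\[
 -\tr(\cF'\dot H\cF'H)-\tr\{(\partial_\tau\cF')H\cF'H\}=-\tfrac12\dot\nu .
\]
The integrand of (\ref{Lamint}) is therefore
\begin{equation}
 \lambda(\phi\dot\psi-\psi\dot\phi)-\tfrac12\partial_\tau(\nu\phi\psi),
\end{equation}
which proves (\ref{Lamval}).

\begin{thebibliography}{99}
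\bibitem{1} E.~S.~Fradkin and A.~A.~Tseytlin, Phys. Lett. B163 (1985) 123; A.~Abouelsaood, C.~G.~Callan, C.~R.~Nappi and S.~A.~Yost, Nucl. Phys. B280 (1987) 599.
\bibitem{2} C.-S.~Chu and P.-M.~Ho, hep-th/9812219; V.~Schomerus, hep-th/9903205; N.~Seiberg and E.~Witten, hep-th/9908142.
\bibitem{3} F.~Ardalan, H.~Arfaei and M.~M.~Sheikh-Jabbari, hep-th/9906161; C.-S.~Chu and P.-M.~Ho, hep-th/9906192.
\bibitem{4} A.~Kokado, G.~Konisi and T.~Saito, ``Constrained quantization of charged strings in background $B$ field and $g$-factors,'' hep-th/0009190.
\bibitem{5} C.-S.~Chu, hep-th/0001144; L.~G\"orlich, hep-th/0401040, Chap.~4.
\bibitem{6} P.~K.~Das, S.~Duary and S.~Maji, arXiv:2604.13163; I.~Kishimoto, T.~Takahashi and A.~Tezuka, arXiv:2610.13191.
\bibitem{7} L.~Cornalba and R.~Schiappa, hep-th/0101219; M.~Herbst, A.~Kling and M.~Kreuzer, hep-th/0106159.
\bibitem{8} L.~Dolan and C.~R.~Nappi, ``Noncommutativity in a time-dependent background,'' hep-th/0210030.
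\bibitem{9} C.~Bachas, ``Relativistic string in a pulse,'' hep-th/0212217.
\bibitem{10} B.~Durin and B.~Pioline, ``Open strings in relativistic ion traps,'' hep-th/0302159.
\bibitem{11} N.~Seiberg, L.~Susskind and N.~Toumbas, hep-th/0005040.
\bibitem{12} T.~N.~Tomaras, N.~C.~Tsamis and R.~P.~Woodard, Phys. Rev. D62 (2000) 125005; hep-th/0108090.
\bibitem{13} D.~Amati and C.~Klim\v{c}\'{\i}k, Phys. Lett. B219 (1989) 443; G.~T.~Horowitz and A.~R.~Steif, Phys. Rev. Lett. 64 (1990) 260; L.~Thorlacius, hep-th/9710181.
\bibitem{14} C.~N.~Yang and D.~Feldman, Phys. Rev. 79 (1950) 972; R.~E.~Peierls, Proc. Roy. Soc. A214 (1952) 143; M.~D\"utsch and K.~Fredenhagen, Commun. Math. Phys. 219 (2001) 5.
\bibitem{15} Y.~Chizaki and S.~Yahikozawa, hep-th/0608185.
\bibitem{16} R.~C.~Brower, Phys. Rev. D6 (1972) 1655; P.~Goddard and C.~B.~Thorn, Phys. Lett. B40 (1972) 235.
\bibitem{17} F.~Malikov, V.~Schechtman and A.~Vaintrob, Commun. Math. Phys. 204 (1999) 439; N.~A.~Nekrasov, hep-th/0511008.
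\bibitem{18} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, 1985), Sec.~18.1.
\end{thebibliography}

\end{document}
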